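\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Linf}{L^{\infty}(\G)}
\newcommand{\Lone}{L^{1}(\G)}
\newcommand{\Ltwo}{L^{2}(\G)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\vot}{\mathbin{\overline{\otimes}}}
\newcommand{\tp}{\mathbin{\top}}
\newcommand{\ol}{\overline}
\newcommand{\bz}{\boldsymbol{\zeta}}

\begin{document}

\title[A maximum principle for weak mixing]
{A maximum principle for weak mixing of locally compact quantum groups}
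\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viselter's theorem on the characterizations of weak
mixing for unitary co-representations of locally compact quantum groups. Its
two averaging arguments, which need either amenability or a trivial scaling
group, are replaced by one elementary maximum principle for compact operators,
which needs neither. As a result, the equivalences in the theorem are obtained
for every locally compact quantum group.
\end{abstract}

\maketitle

\section*{Introduction}

The notion of weak mixing goes back to Koopman and von Neumann \cite{KvN}, and
for general locally compact groups to Bergelson and Rosenblatt \cite{BR}. A
unitary representation $\pi$ of such a group is weakly mixing when it has the
following equivalent properties:
\begin{itemize}
\item any finitely many coefficients of $\pi$ can be made small at a single
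point of the group;
\item $\ol\pi\ot\pi$ has no nonzero invariant vector;
\item $\pi$ has no nonzero finite-dimensional sub-representation.
\end{itemize}

Viselter \cite{Vis} carried these properties over to a unitary
co-representation $U$ of a locally compact quantum group (LCQG). The scaling
group complicates matters in two ways. The natural partner of $\ol U$ in a
tensor product is an unbounded twist $U'$ of $U$. Moreover, a
finite-dimensional co-representation is not known to be admissible, that is, to
have an invertible transpose; see So{\l}tan \cite{Sol}, Daws \cite{Daws} and
Das, Daws and Salmi \cite{DDS}. Each property therefore has an ordinary and a
strict version. The main result of \cite{Vis}, Theorem 2.11 in the numbering of
the arXiv version, establishes some of the implications between them for all
LCQGs, and the remaining ones when the quantum group is amenable or its scaling
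group is trivial. Weak mixing was later used in the study of property (T) by
Daws, Skalski and Viselter \cite{DSV}, by Brannan and Kerr \cite{BK} and in
\cite{DDS}, but we know of no other proof of the full theorem.

The aim of this note is to give a simpler proof. The hard direction is to
produce a finite-dimensional sub-representation from coefficients that cannot
be made small. In \cite{Vis} this is done by first constructing an invariant
vector for the tensor product of $\ol U$ and $U'$. In one case this vector comes
from an invariant mean, and in the other it has minimal norm in a convex subset
of a Hilbert space. The second method needs the averaging maps to be
contractions, which is why it is confined to trivial scaling groups. However,
viewed as maps on operators, they are just
$x\mapsto(\id\ot\omega)(U^*(x\ot1)U)$, and these are always contractions for
the \emph{operator} norm. So we minimize the operator norm, and then the
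multiplicity of the top eigenvalue. The top eigenspace of a minimizer is the
required sub-representation (Lemma \ref{lem:max}). No fixed point has to be
found, the two cases merge, and the extra hypotheses disappear.

The other directions become shorter too. A finite-dimensional
sub-representation yields invariant vectors that can simply be written down.
This replaces the Haar averages of tensor products in \cite[Proposition
2.14]{Vis}, and from the theory of compact quantum groups we need only the
existence of the Haar state. The factorization through an unbounded selfadjoint
operator \cite[Lemma A.2]{Vis} is replaced by a comparison of two kernels.

Several ingredients are borrowed. The passage from invariant vectors to
Hilbert--Schmidt intertwiners and their eigenspaces is classical. For quantum
groups it appears in Kyed and So{\l}tan \cite{KS}, Das and Daws \cite{DD} and
Chen and Ng \cite{CN} when the scaling group is trivial, and in \cite{Vis} in
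general. Lemma \ref{lem:adm} is known. The computation \eqref{eq:Z}, and the use
of a uniform bound for $\tau_{i/2}$ at the end of the proof, are adapted from
\cite[Proposition 2.17]{Vis}. For a \emph{fixed point} of one unital completely
positive map on matrices, invariance of the top eigenspace is a familiar fact;
see Kribs \cite[Section 1]{Kri}. Lemma \ref{lem:max} adds the two-step
minimization that makes a fixed point unnecessary. No result of \cite{Vis} is
assumed.

Section \ref{sec:prelim} lists the background we use. Section \ref{sec:main}
contains the conditions, Theorem \ref{thm:main} and its proof. A consequence and
a question follow in Sections \ref{sec:app} and \ref{sec:open}, and three
routine facts about analytic generators are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\G=(\Linf,\Delta)$ is a LCQG in the sense of Kustermans and Vaes
\cite{KV1,KV2}, with $\Linf$ acting on $\Ltwo$ and having predual $\Lone$. We
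write $\Sigma$ for the set of all states of $\Linf$. It is weak$^*$ compact, and
the normal states are dense in it. For $\mu\in\Sigma$ and a normal state
$\omega$, put $\mu*\omega:=\mu\circ(\id\ot\omega)\Delta\in\Sigma$. A
\emph{right-invariant mean} is a state $m$ with $m*\omega=m$ for all such
$\omega$, and $\G$ is \emph{amenable} if it has one.

Inner products are linear in the first variable, and
$\omega_{\zeta,\eta}:=\langle\,\cdot\,\zeta,\eta\rangle$. The
\emph{coefficients} of $X\in B(H)\vot\Linf$ are
\[
X[\zeta,\eta]:=(\omega_{\zeta,\eta}\ot\id)(X)\qquad(\zeta,\eta\in H).
\]
Thus $X^*[\zeta,\eta]=X[\eta,\zeta]^*$ and
$(XY)[\zeta,\eta]=\sum_eX[e,\eta]Y[\zeta,e]$, where $e$ runs through an
orthonormal basis. We call $X$ a \emph{co-representation} if
$(\id\ot\Delta)(X)=X_{12}X_{13}$. The tensor product $X\tp Y:=X_{13}Y_{23}$ of
two co-representations is a co-representation. A vector $\zeta$ is
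\emph{invariant} under $X$ if $X(p_\zeta\ot1)=p_\zeta\ot1$, where $p_\zeta$ is
the projection onto $\C\zeta$.

The antipode of $\G$ is $S=R\tau_{-i/2}$. Here $R$ is an involutive
$*$-anti-automorphism with $\Delta R=\mathrm{flip}\circ(R\ot R)\Delta$, and
$\tau_z$ ($z\in\C$) are the analytic generators of the scaling group. The domain
of $S$ is a unital algebra on which $S$ is anti-multiplicative, and
$S^2=\tau_{-i}$ \cite{KV1,KV2}. Analytic generators have $\sigma$-weakly closed
graphs, $\tau_{-i/2}$ is injective, and
$D(\tau_{i/2})=\operatorname{ran}\tau_{-i/2}=D(\tau_{-i/2})^*$ \cite{CZ}.

Every unitary co-representation $U$ satisfies
\begin{equation}\label{eq:S}
S(U[\zeta,\eta])=U[\eta,\zeta]^*,\qquad\text{that is,}\qquad
\tau_{-i/2}(U[\zeta,\eta])=R(U[\eta,\zeta])^*
\end{equation}
(see \cite[Theorem 1.6]{Wor96}). A closed subspace $H_0$ is \emph{invariant}
under $U$ if $U$ maps $H_0\ot\Ltwo$ into itself, that is, if $U[\zeta,\eta]=0$
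for $\zeta\in H_0$ and $\eta\perp H_0$. Then $U[\eta,\zeta]=0$ as well by
\eqref{eq:S}. So $U$ commutes with $p\ot1$, where $p$ is the projection onto
$H_0$, and restricts to a unitary \emph{sub-representation} on $H_0$.

Lastly, we use Woronowicz's theorem on the existence of the Haar state
(\cite{Wor87,Wor91}; see also \cite[Proposition 3.8]{MVD}) in the following
form. \emph{If $u=(u_{jk})\in M_n(\Linf)$ is a co-representation such that $u$
and $u^{\mathrm t}:=(u_{kj})$ are invertible, then the unital $C^*$-algebra
generated by the $u_{jk}$ has a state $h$ with $(h\ot\id)\Delta=h(\cdot)1$.}

\section{Conditions for weak mixing}\label{sec:main}

\subsection{Admissible co-representations}

Let $u$ be a unitary co-representation on a finite-dimensional space $H_0$, with
matrix $u_{jk}:=u[e_k,e_j]$ in an orthonormal basis. It is \emph{admissible} if
$u^{\mathrm t}$ is invertible; this does not depend on the basis.

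\begin{lem}[{cf.~\cite[Proposition 3.11]{Daws}, \cite[Subsection 2.1]{Vis},
\cite[Section 3]{DDS}}]\label{lem:adm}
The following are equivalent:
\begin{enumerate}
\item[(a)] $u$ is admissible;
\item[(b)] all coefficients of $u$ belong to $D(\tau_{i/2})$;
\item[(c)] there is a positive invertible $B\in B(H_0)$ such that
$u[B\zeta,\eta]=\tau_{-i/2}(u[\zeta,B\eta])$ for all $\zeta,\eta\in H_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the co-representation $v:=(u_{jk}^*)=(u^{\mathrm t})^*$.

(c)$\implies$(b) holds because $\operatorname{ran}\tau_{-i/2}=D(\tau_{i/2})$.

(b)$\implies$(a). We have $u_{jk}^*\in D(S)$. Applying $S$ to the entries of
$uu^*=1=u^*u$ shows that the matrix $(S(u_{jk}^*))$ is a two-sided inverse of
$v$.

(a)$\implies$(c). With $h$ as above, $Q:=(\id\ot h)(v^*v)$ is a positive
invertible scalar matrix. Applying $\id\ot h\ot\id$ to
$(\id\ot\Delta)(v^*v)=v_{13}^*(v^*v)_{12}v_{13}$ gives $Q\ot1=v^*(Q\ot1)v$.
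Conjugating $u$ by a scalar unitary matrix conjugates $v$ and $Q$ by its complex
conjugate, so we may choose the basis to make
$Q=\operatorname{diag}(q_1,\dots,q_n)$. The co-representation
$(Q^{1/2}\ot1)v(Q^{-1/2}\ot1)$ is isometric and invertible, hence unitary, and
its entries are $(q_j/q_k)^{1/2}u_{jk}^*$. Using \eqref{eq:S} for $u$ and then
for this co-representation, we get
\[
\tau_{-i}(u_{kj})=S^2(u_{kj})=S(u_{jk}^*)=(q_k/q_j)\,u_{kj}.
\]
So $\tau_{-i/2}(u_{kj})=(q_k/q_j)^{1/2}u_{kj}$ by Lemma \ref{lem:aux}(c), and
$Be_j:=q_j^{-1/2}e_j$ satisfies (c).
\end{proof}

\subsection{Invariant vectors and intertwiners}

Let $U,V$ be unitary co-representations on $H,K$. Denote by
$\zeta\mapsto\ol\zeta$ an anti-unitary from $K$ onto a Hilbert space $\ol K$.
The \emph{conjugate} of $V$ is the unitary co-representation $\ol V$ on $\ol K$
obtained by applying the transposition $B(K)\to B(\ol K)$ to the first leg and
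$R$ to the second:
\[
\ol V[\ol\zeta,\ol\eta]=R(V[\eta,\zeta]).
\]
Conjugating twice gives back $V$, up to unitary equivalence. The symbol $U'$
stands for the possibly unbounded $(\id\ot\tau_{-i/2})(U)$, and is used only in
the following way.

\begin{defn}[{\cite[Definition 2.6]{Vis}}]\label{def:BR}
A closed subspace $F\subseteq K\ot H$, with projection $p_F$, belongs to
$\mathcal{BR}(V\tp U')$ if $U_{23}(p_F\ot1)\in D(\id\ot\id\ot\tau_{-i/2})$ and
\[
Z:=V_{13}\,(\id\ot\id\ot\tau_{-i/2})\bigl(U_{23}(p_F\ot1)\bigr)
\]
is a co-representation that commutes with $p_F\ot1$. A vector $\Xi$ is
\emph{invariant under $V\tp U'$} if this holds for $F=\C\Xi$ with $Z=p_F\ot1$.
\end{defn}

The formula $\langle T_\Xi\zeta,\eta\rangle=\langle\Xi,\ol\zeta\ot\eta\rangle$
identifies the vectors $\Xi\in\ol K\ot H$ with the Hilbert--Schmidt operators
$T_\Xi:K\to H$. For $\zeta\in K$ and $\eta\in H$ we have
\begin{equation}\label{eq:dict}
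\begin{split}
U_{23}[\Xi,\ol\zeta\ot\eta]&=U[T_\Xi\zeta,\eta],\\
\ol V_{13}^{\,*}[\Xi,\ol\zeta\ot\eta]&=R(V[T_\Xi^*\eta,\zeta])^*
=\tau_{-i/2}(V[\zeta,T_\Xi^*\eta]).
\end{split}
\end{equation}
Indeed, the last equality is \eqref{eq:S}. The other two follow from the
definitions when $\Xi=\ol\alpha\ot\beta$, so that
$T_\Xi=\langle\cdot,\alpha\rangle\beta$, and extend by linearity and continuity.

\begin{lem}\label{lem:dict}
Let $0\neq\Xi\in\ol K\ot H$ and $T:=T_\Xi$.
\begin{enumerate}
\item[(a)] $\Xi$ is invariant under $\ol V\tp U$ if and only if
$U[T\zeta,\eta]=\tau_{-i/2}(V[\zeta,T^*\eta])$ for all $\zeta\in K$, $\eta\in H$.
\item[(b)] $\Xi$ is invariant under $\ol V\tp U'$ if and only if
$U(T\ot1)=(T\ot1)V$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $X:=U_{23}(p_\Xi\ot1)$ and $Y:=\ol V_{13}^{\,*}(p_\Xi\ot1)$. Invariance
means $X=Y$ in (a), and $(\id\ot\id\ot\tau_{-i/2})(X)=Y$ in (b). Both equations
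can be tested on the coefficients $[\Xi,\ol\zeta\ot\eta]$, the second by Lemma
\ref{lem:aux}(a). Now \eqref{eq:dict} gives (a). Since $\tau_{-i/2}$ is
injective, it also turns the second equation into
$U[T\zeta,\eta]=V[\zeta,T^*\eta]$, which is (b).
\end{proof}

\subsection{Weak mixing}

We restate the conditions of \cite[Definitions 2.8--2.10]{Vis} in our notation.
Write $\zeta^*:=\langle\cdot,\zeta\rangle$. Vectors $\Xi,\Upsilon\in K\ot H$ are
\emph{matched} if for every map $s$ of the form $\zeta^*\ot1$ or $1\ot\eta^*$,
the number $\langle s\Xi,s\Upsilon\rangle$ is real and
$s\Xi=0\iff s\Upsilon=0$. For $\Xi\in\ol K\ot H$ these slices are $T_\Xi\zeta$
and $\ol{T_\Xi^*\eta}$. Hence $\Xi,\Upsilon\in\ol K\ot H$ are matched exactly
when
\begin{equation}\label{eq:matched}
T_\Xi^*T_\Upsilon\text{ and }T_\Xi T_\Upsilon^*\text{ are selfadjoint},\quad
\ker T_\Xi=\ker T_\Upsilon,\quad\ker T_\Xi^*=\ker T_\Upsilon^*.
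\end{equation}

Call a finite family $\bz=(\zeta_1,\dots,\zeta_n)$ in $H$ \emph{regular} if some
member of $\mathcal{BR}(\ol U\tp U')$ contains all the vectors
$\ol{\zeta_j}\ot\zeta_j$. Set
\begin{align*}
O(\bz)&:=\{(\id\ot\rho)(U^*)\zeta_j:\ 1\le j\le n,\ \rho\in\Lone,\ \|\rho\|=1\},\\
c(\bz)&:=\sup\{\|\tau_{i/2}(U[\xi,\eta])\|:\ \xi,\eta\in O(\bz)\},
\end{align*}
where $\|\tau_{i/2}(y)\|:=\infty$ if $y\notin D(\tau_{i/2})$. As usual,
$|y|:=(y^*y)^{1/2}$.

\begin{defn}\label{def:wm}
The \emph{weak mixing} conditions are as follows. The last one refers to a given
right-invariant mean $m$.
\begin{description}
\item[(WM)] For every regular $\bz$ and every $\varepsilon>0$, either some
normal state $\omega$ satisfies $\omega(|U[\zeta_j,\zeta_k]|)\le\varepsilon$ for
all $j,k$, or $c(\bz)>\varepsilon^{-1}$.
\item[(PSE)] There are no nonzero matched vectors $\Xi,\Upsilon$ with $\Xi$
invariant under $V\tp U'$ and $\Upsilon$ invariant under $V\tp U$.
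\item[(PEB)] No nonzero $\Xi$ invariant under $V\tp U'$ satisfies
$U[(\zeta^*\ot1)\Xi,(\xi^*\ot1)\Xi]\in D(\tau_{i/2})$ for all $\zeta,\xi\in K$.
\item[(NCAP)] $U$ has no nonzero admissible finite-dimensional
sub-representation.
\item[(WMa)] For every regular $\bz$, either $m(|U[\zeta_j,\zeta_k]|)=0$ for all
$j,k$, or $c(\bz)=\infty$.
\end{description}
\end{defn}

\begin{defn}\label{def:swm}
The \emph{strict weak mixing} conditions are as follows.
\begin{description}
\item[(sWM)] For every regular $\bz$ and every $\varepsilon>0$, some normal
state $\omega$ satisfies $\omega(|U[\zeta_j,\zeta_k]|)\le\varepsilon$ for all
$j,k$.
\item[(PE)] No nonzero vector is invariant under $V\tp U'$.
\item[(NFDS)] $U$ has no nonzero finite-dimensional sub-representation.
\item[(sWMa)] For every regular $\bz$, $m(|U[\zeta_j,\zeta_k]|)=0$ for all
$j,k$.
\end{description}
\end{defn}

\begin{thm}\label{thm:main}
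Let $U$ be a unitary co-representation of a LCQG $\G$.
\begin{enumerate}
\item The following are equivalent: \textup{(WM)}; \textup{(NCAP)};
\textup{(PSE)} for $V=\ol U$; \textup{(PSE)} for all $V$; \textup{(PEB)} for
$V=\ol U$; \textup{(PEB)} for all $V$.
\item The following are equivalent: \textup{(sWM)}; \textup{(NFDS)};
\textup{(PE)} for $V=\ol U$; \textup{(PE)} for all $V$.
\item If $\G$ is amenable and $m$ is any right-invariant mean, then
\textup{(WMa)} is equivalent to the conditions in \textup{(1)}, and
\textup{(sWMa)} to those in \textup{(2)}.
\item If the scaling group is trivial, the conditions in \textup{(1)} are
equivalent to those in \textup{(2)}.
\end{enumerate}
\end{thm}

\begin{rem}
This contains all four parts of \cite[Theorem 2.11]{Vis}. In that theorem the
implications (NCAP)$\implies$(WM), (NFDS)$\implies$(sWM) and ((PE) for
$V=\ol U$)$\implies$(NFDS) are asserted only when $\G$ is amenable or has a
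trivial scaling group.
\end{rem}

The proof consists of two independent propositions. The first handles the
conditions on tensor products.

\begin{prop}\label{prop:tensor}
If \textup{(NFDS)} holds, then \textup{(PE)} holds for all $V$. If
\textup{(NCAP)} holds, then \textup{(PEB)} and \textup{(PSE)} hold for all $V$.
Conversely, \textup{(PE)} for $V=\ol U$ implies \textup{(NFDS)}, and each of
\textup{(PEB)} and \textup{(PSE)} for $V=\ol U$ implies \textup{(NCAP)}.
\end{prop}

\begin{proof}
We argue by contraposition, and may write $\ol V$ in place of $V$. Let
$\Xi\neq0$ be invariant under $\ol V\tp U'$ and put $T:=T_\Xi$. By Lemma
\ref{lem:dict}(b) and the unitarity of $U$ and $V$, the operator $TT^*\ot1$
commutes with $U$. Let $H_0$ be an eigenspace of the compact operator $TT^*$ for
a nonzero eigenvalue, and $p$ the projection onto it. Then $U$ restricts to a
finite-dimensional sub-representation $u$ on $H_0$, so (NFDS) fails.

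If $\Xi$ violates (PEB), then $u$ satisfies Lemma \ref{lem:adm}(b), because
$H_0\subseteq\operatorname{ran}T$. Suppose instead that $\Xi$ is matched with a
vector $\Upsilon$ invariant under $\ol V\tp U$, and put $L:=T_\Upsilon$. By
\eqref{eq:matched}, $H_0\cap\ker L^*=H_0\cap\ker T^*=\{0\}$, so $pL$ maps $K$
onto $H_0$. For $\zeta\in K$ and $\eta\in H_0$, Lemma \ref{lem:dict}(a) gives
\[
u[pL\zeta,\eta]=U[L\zeta,\eta]=\tau_{-i/2}(V[\zeta,L^*\eta])\in D(\tau_{i/2}).
\]
In both cases $u$ is admissible, so (NCAP) fails.

Conversely, let $u$ be a sub-representation on a nonzero finite-dimensional
subspace $H_0$ with projection $p$. Define $\Xi\in\ol H\ot H$ by $T_\Xi=p$. It
is invariant under $\ol U\tp U'$ by Lemma \ref{lem:dict}(b), so (PE) fails. If
$u$ is admissible, $\Xi$ violates (PEB) by Lemma \ref{lem:adm}(b). In that case
take $B$ from Lemma \ref{lem:adm}(c) and define $\Upsilon$ by $T_\Upsilon=Bp$.
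Then $\Upsilon$ is invariant under $\ol U\tp U$ by Lemma \ref{lem:dict}(a), and
\eqref{eq:matched} clearly holds. So (PSE) fails as well.
\end{proof}

\subsection{The maximum principle}

For $\mu\in\Sigma$, define a unital positive map $\Phi_\mu$ on $B(H)$ by
\[
\langle\Phi_\mu(x)\xi,\eta\rangle:=\mu\bigl((U^*(x\ot1)U)[\xi,\eta]\bigr).
\]
The map $\mu\mapsto\Phi_\mu(x)$ is affine, and continuous from the weak$^*$
topology to the weak operator topology. For a normal state $\omega$, the map
$\Phi_\omega$ is normal and
\begin{equation}\label{eq:conv}
\Phi_\omega\circ\Phi_\mu=\Phi_{\mu*\omega}.
\end{equation}
For normal $\mu$ this follows by applying $\id\ot\mu\ot\omega$ to the identity
\[
(\id\ot\Delta)(U^*(x\ot1)U)=U_{13}^*\,(U^*(x\ot1)U)_{12}\,U_{13},
\]
and for general $\mu$ it follows by continuity.

\begin{lem}[Maximum principle]\label{lem:max}
Let $\mathcal C$ be a nonempty convex set of nonzero positive compact operators
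on $H$, compact in the weak operator topology, such that
$\Phi_\omega(\mathcal C)\subseteq\mathcal C$ for every normal state $\omega$.
Then for some $x\in\mathcal C$, the nonzero finite-dimensional subspace
$\ker(\|x\|-x)$ is invariant under $U$.
\end{lem}

\begin{proof}
The norm is weakly lower semicontinuous, so it attains a minimum $\lambda>0$ on
$\mathcal C$. Among the elements of norm $\lambda$, choose $x$ for which
$H_0:=\ker(\lambda-x)$ has the least dimension. Let $\omega$ be a normal state.
The element $y:=\frac12(x+\Phi_\omega(x))$ of $\mathcal C$ has norm at most
$\lambda$, hence exactly $\lambda$. Since
$2(\lambda-y)=(\lambda-x)+\Phi_\omega(\lambda-x)$ is a sum of positive
operators,
\[
\ker(\lambda-y)=H_0\cap\ker\Phi_\omega(\lambda-x).
\]
By the choice of $x$, this forces $H_0\subseteq\ker\Phi_\omega(\lambda-x)$.
Taking $\omega=\omega_{\kappa,\kappa}$ for a unit vector $\kappa\in\Ltwo$, we
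get
\[
\bigl\|((\lambda-x)^{1/2}\ot1)U(\xi\ot\kappa)\bigr\|^2
=\langle\Phi_\omega(\lambda-x)\xi,\xi\rangle=0\qquad(\xi\in H_0).
\]
Thus $U(\xi\ot\kappa)\in H_0\ot\Ltwo$.
\end{proof}

The four conditions on coefficients can now be treated at once. Let $M$ be
either $\Sigma$ or $\{m\}$, where $m$ is a right-invariant mean. In both cases
$M$ is convex, weak$^*$ compact and stable under $\mu\mapsto\mu*\omega$. Say
that $\bz$ is \emph{$M$-null} if some $\mu\in M$ satisfies
$\mu(|U[\zeta_j,\zeta_k]|^2)=0$ for all $j,k$. The squares are immaterial, as
$\mu(|y|)^2\le\mu(|y|^2)\le\|y\|\,\mu(|y|)$. The normal states are dense in the
compact set $\Sigma$, so $\bz$ is $\Sigma$-null exactly when a state $\omega$ as
in (sWM) exists for every $\varepsilon>0$. Also, the second alternative in (WM)
holds for all $\varepsilon$ if $c(\bz)=\infty$, and fails for small
$\varepsilon$ otherwise. Consequently, taking $M=\Sigma$ (resp., $M=\{m\}$):
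\begin{itemize}
\item (sWM) (resp., (sWMa)) says that every regular family is $M$-null;
\item (WM) (resp., (WMa)) says that every regular family with $c(\bz)<\infty$ is
$M$-null.
\end{itemize}

\begin{prop}\label{prop:coef}
\textup{(NFDS)} holds if and only if every regular family is $M$-null.
\textup{(NCAP)} holds if and only if every regular family with $c(\bz)<\infty$
is $M$-null.
\end{prop}

\begin{proof}
Let $u$ be a sub-representation on a nonzero finite-dimensional subspace $H_0$,
and $\bz$ an orthonormal basis of $H_0$. The matrix
$u':=(\id\ot\tau_{-i/2})(u)$ has entries $u'_{jk}=R(u_{kj})^*$, so it is a
co-representation because $R$ reverses $\Delta$. For $F:=\ol{H_0}\ot H_0$, the
operator $Z$ of Definition \ref{def:BR} exists and is the co-representation
$\ol u\tp u'$, extended by zero. Hence $\bz$ is regular. It is not $M$-null,
since $\sum_k|U[\zeta_1,\zeta_k]|^2=1$. If $u$ is admissible, then
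$(\xi,\eta)\mapsto\tau_{i/2}(u[\xi,\eta])$ is a sesquilinear map defined on the
whole finite-dimensional space $H_0$. As $O(\bz)$ lies in the unit ball of
$H_0$, we get $c(\bz)<\infty$. This proves both ``if'' parts.

Conversely, let $\bz$ be regular and not $M$-null. Put
$\Theta:=\sum_j\ol{\zeta_j}\ot\zeta_j$,
$a:=T_\Theta=\sum_j\langle\cdot,\zeta_j\rangle\zeta_j$ and $A:=U^*(a\ot1)U$, so
that
\begin{equation}\label{eq:A}
A[\xi,\eta]=\sum_jU[\eta,\zeta_j]^*\,U[\xi,\zeta_j].
\end{equation}
We apply Lemma \ref{lem:max} to $\mathcal C:=\{\Phi_\mu(a):\mu\in M\}$. This set
is convex, weakly compact and, by \eqref{eq:conv}, stable under each
$\Phi_\omega$. Its elements are positive. They are nonzero because
\[
\sum_k\langle\Phi_\mu(a)\zeta_k,\zeta_k\rangle
=\sum_{j,k}\mu(|U[\zeta_k,\zeta_j]|^2)>0\qquad(\mu\in M).
\]

To see that they are compact, take $F\in\mathcal{BR}(\ol U\tp U')$ containing
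$\Theta$, and let $Z=\ol U_{13}Y$ be the associated operator, where
$Y:=(\id\ot\id\ot\tau_{-i/2})(U_{23}(p_F\ot1))$. By Lemma \ref{lem:aux}(a),
\eqref{eq:dict} and \eqref{eq:S},
\[
Y[\Theta,\ol e\ot\eta]=\tau_{-i/2}(U[ae,\eta])=R(U[\eta,ae]^*)
\qquad(e,\eta\in H).
\]
Let $e$ run through an orthonormal basis of eigenvectors of $a$, so that the
following sums are finite. Then
\begin{equation}\label{eq:Z}
\begin{split}
Z[\Theta,\ol\xi\ot\eta]&=\sum_e\ol U[\ol e,\ol\xi]\;Y[\Theta,\ol e\ot\eta]\\
&=R\Bigl(\sum_eU[\eta,ae]^*\,U[\xi,e]\Bigr)=R(A[\xi,\eta]).
\end{split}
\end{equation}
Since $Z$ is bounded, the conjugate-linear functional
$\Omega\mapsto(\mu\circ R)(Z[\Theta,\Omega])$ equals $\langle\Xi,\cdot\rangle$
for some $\Xi\in\ol H\ot H$. By \eqref{eq:Z}, $\Phi_\mu(a)=T_\Xi$, which is
Hilbert--Schmidt.

Lemma \ref{lem:max} now provides $\mu\in M$ and a nonzero finite-dimensional
invariant subspace $H_0\subseteq\operatorname{ran}\Phi_\mu(a)$. So (NFDS) fails.

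Assume finally that $c(\bz)<\infty$, and let $N$ be the closed absolutely convex
hull of $O(\bz)$. By Lemma \ref{lem:aux}(b), $U[\xi,\eta]\in D(\tau_{i/2})$ for
all $\xi,\eta\in N$. For $\xi\in H$ and a normal state $\omega$, equation
\eqref{eq:A} reads
\[
\Phi_\omega(a)\xi=\sum_j(\id\ot\rho_j)(U^*)\zeta_j,\qquad
\rho_j:=\omega(\,\cdot\;U[\xi,\zeta_j]).
\]
This vector lies in $rN$, where $r:=\|\xi\|\sum_j\|\zeta_j\|$ does not depend on
$\omega$. As $N$ is weakly closed, $\Phi_\mu(a)\xi\in rN$ too. Hence every
vector of $H_0$ is a multiple of a vector of $N$. The sub-representation on
$H_0$ is therefore admissible by Lemma \ref{lem:adm}, and (NCAP) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) follow from Proposition \ref{prop:tensor} and Proposition
\ref{prop:coef} with $M=\Sigma$. Part (3) is Proposition \ref{prop:coef} with
$M=\{m\}$. If the scaling group is trivial, then Lemma \ref{lem:adm}(b) always
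holds, so (NCAP) and (NFDS) coincide. This gives (4).
\end{proof}

\section{An application}\label{sec:app}

Every finite-dimensional unitary co-representation is admissible when $\G$ is
discrete (\cite{Sol}, \cite[Corollary 6.6]{Daws}) or unimodular \cite{DDS}. In
these cases (NCAP) and (NFDS) coincide, and we obtain the following, with no
assumption on amenability or on the scaling group.

\begin{cor}
If $\G$ is discrete or unimodular, then all the conditions in parts \textup{(1)}
and \textup{(2)} of Theorem \ref{thm:main} are equivalent.
\end{cor}

\section{An open question}\label{sec:open}

When the scaling group is trivial, every finite family is regular. In general,
regularity was used only to show that the operators $\Phi_\mu(a)$ are compact.
We do not know whether it can be dispensed with.

\begin{question}
Does \textup{(NFDS)} imply that every finite family in $H$, regular or not, is
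$\Sigma$-null?
\end{question}

\appendix

\section{Auxiliary results}

We include proofs of the three standard facts used above.

\begin{lem}\label{lem:aux}
\leavevmode
\begin{enumerate}
\item[(a)] Let $X,Y\in B(H)\vot\Linf$ and $z\in\C$. If $(\id\ot\tau_z)(X)=Y$,
then $\tau_z(X[\alpha,\beta])=Y[\alpha,\beta]$ for all $\alpha,\beta\in H$.
Conversely, if this holds for all $\alpha,\beta$ in an orthonormal basis, then
$(\id\ot\tau_z)(X)=Y$. (Each equation includes membership in the domain.)
\item[(b)] For $0\le c<\infty$, the set
$\{y\in D(\tau_{i/2}):\|\tau_{i/2}(y)\|\le c\}$ is absolutely convex and norm
closed.
\item[(c)] If $\tau_{-i}(y)=c^2y$ with $c>0$, then $\tau_{-i/2}(y)=cy$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Slice maps are normal and intertwine $\id\ot\tau_t$ with $\tau_t$, which
gives the first claim. For the second, let $q$ be the projection onto the span
of finitely many basis vectors. Then $\id\ot\tau_z$ maps $(q\ot1)X(q\ot1)$ to
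$(q\ot1)Y(q\ot1)$. Let $q$ increase to $1$ and use that the graph is
$\sigma$-weakly closed.

(b) Absolute convexity is clear. If $y_n\to y$ with $y_n$ in the set, then
$(\tau_{i/2}(y_n))$ has a $\sigma$-weak cluster point $y'$ of norm at most $c$,
and $(y,y')$ lies in the graph of $\tau_{i/2}$.

(c) For $\rho\in\Lone$, the function $f(z):=c^{-2iz}\rho(\tau_z(y))$ is bounded
and continuous on the strip $-1\le\operatorname{Im}z\le0$, is analytic inside
it, and satisfies $f(t-i)=f(t)$ for $t\in\R$. It extends periodically to a
bounded entire function, so $f(-i/2)=f(0)$ by Liouville's theorem.
\end{proof}

\end{document}
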